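\documentclass[aps,pra,11pt,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Charged wormhole phase and triple point of the two-site complex SYK model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the grand canonical phase diagram of two complex Sachdev-Ye-Kitaev (SYK) models joined by a weak tunneling $\kappa$, in the large $N$ limit and at fixed interaction order $q$. Numerical work has found an intermediate phase between the neutral wormhole and the two black holes, but its nature was left open. We show that such a phase arises when charged fermions fill the lowest mode of the wormhole throat. They lengthen the throat, which lowers their own energy, and they are stabilized by the charging energy of the two boundaries. The resulting grand potential gives all three phase boundaries in closed form. After rescaling, they depend on a single ratio of single-site constants. For $q=4$ the transitions are all of first order and meet at a triple point $\mu_*\simeq0.91\kappa^{2/3}$, $T_*\simeq0.35\kappa^{4/3}$. The charged wormhole preempts the direct zero temperature transition to two black holes proposed earlier, and in a narrow window of $\mu$ heating produces two successive transitions. The charged wormhole is traversable but not gapped. For $q=4$ the fermions in the throat form a new, dilute SYK model whose coupling we compute, and the same mechanism makes the onset of charge discontinuous beyond weak coupling.
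\end{abstract}
\maketitle

\section{Introduction}

A direct coupling between the two boundaries of a black hole can make its Einstein-Rosen bridge traversable \cite{gao}. Maldacena and Qi found a static version of this effect in nearly AdS$_2$ gravity and in a pair of coupled Majorana SYK models \cite{mq}. The ground state is a gapped wormhole, which gives way to two black holes at a first order transition. Thermally excited fermions lengthen the throat, and this produces a third solution, the hot wormhole \cite{mq,mm}. It has negative specific heat and never dominates the canonical ensemble.

With complex fermions one can also apply a chemical potential $\mu$. Garc\'ia-Garc\'ia, Zheng and Ziogas solved the large $N$ equations of this model numerically for $q=4$ \cite{gzz}. In a narrow range of parameters they saw two first order transitions on heating, with a jump of the charge at each. They suggested that the intermediate phase is a charged wormhole with a gap, and left its identification open. Their low energy action describes the neutral wormhole but has no solution for the intermediate phase.

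Sahoo {\it et al.} studied the same model \cite{sahoo}. In a variant with additional interactions between the sites they found numerically a ``small black hole'', in which half of the fermions are gapped. Zhang obtained the conformal wormhole solutions at finite chemical potentials, together with their soft mode action \cite{zhang}. He showed that these solutions have zero total charge, and estimated the chemical potential of a direct transition to two black holes. A wormhole to black hole transition at finite charge has also been studied in a model of dilaton gravity \cite{rathi}. To our knowledge, the intermediate phase and its boundaries have not been derived from the SYK model.

In this paper we derive them for weak coupling between the sites. The key step is to let the chemical potential felt inside the throat differ from the applied one. When it reaches the energy of the lowest mode, that mode acquires a finite density. The backreaction of this density on the throat is that of the hot wormhole \cite{mq,mm}, but it is now opposed by a charging energy, and the solution becomes a stable phase. We obtain its grand potential, both transition lines, the triple point and the charge jumps. We also obtain the interaction among the fermions in the throat. For $q=4$ it turns them into a small black hole inside the wormhole, so that the pictures of Refs.~\cite{gzz} and \cite{sahoo} apply to the same state on different time scales.

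We work with replica diagonal, time translation invariant and left-right symmetric saddle points, as in Ref.~\cite{gzz}. The weak coupling results are asymptotic expansions based on separation of scales, of the same kind as those of Ref.~\cite{mq}. We do not solve the saddle point equations numerically. Numbers for $q=4$ follow from published single-site constants.

Section~\ref{sec:model} defines the model and shows that a gapped solution cannot have fractional charge. Section~\ref{sec:thermo} states the grand potential and works out the phase diagram. Section~\ref{sec:action} derives that grand potential and describes the matter in the throat. We conclude in section~\ref{sec:conc}.

\section{Coupled complex SYK model}\label{sec:model}

\subsection{Action and Schwinger-Dyson equations}

Let $q=2p\ge4$ and $\Delta=1/q$. The Hamiltonian, including the chemical potential, is
\begin{equation}
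H=H_L+(-1)^pH_R-\kappa\sum_{i=1}^N\big(\psi_L^{i\dagger}\psi_R^i+\psi_R^{i\dagger}\psi_L^i\big)-\mu NQ,
\qquad
Q=\frac1N\sum_{i}\sum_{j=L,R}\Big(\psi_j^{i\dagger}\psi_j^i-\frac12\Big).
\end{equation}
Here $H_L$ and $H_R$ are antisymmetrized complex SYK Hamiltonians of order $q$. They have the same couplings, with variance $J^2p!(p-1)!/N^{q-1}$ \cite{gu}. We set $J=1$, take $\kappa>0$ and $\mu\geq0$, and divide all extensive quantities by $N$.

We define $G_{jk}(\tau)=N^{-1}\sum_i\langle\mathcal T\psi^i_j(\tau)\psi_k^{i\dagger}(0)\rangle$ and write
\begin{equation}
D=G_{LL}=G_{RR},\qquad B=-G_{LR}=-G_{RL},\qquad G_\pm=D\mp B .
\end{equation}
The $G_\pm$ are the propagators of $(\psi_L\pm\psi_R)/\sqrt2$, and the tunneling energy is $-2\kappa B(0)$. A bar denotes time reflection, $\bar D(\tau)=D(-\tau)$. After eliminating the self-energy, the large $N$ action \cite{gzz,sahoo,zhang} is
\begin{equation}\label{action}
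\beta\Omega=\Tr\ln G-\Tr(\sigma G-1)-\Phi[G],\qquad
\Phi=\frac{2\beta}{q}\int_{-\beta/2}^{\beta/2}d\tau\,\big[(-D\bar D)^p+(B\bar B)^p\big],
\end{equation}
up to a term linear in $\mu$ that is fixed by operator ordering. Here $\sigma_\pm=\partial_\tau-\mu\mp\kappa$, and traces include the sum over $\pm$. With $\delta\Phi=-\Tr\Sigma\,\delta G$, the Schwinger-Dyson (SD) equations are
\begin{equation}\label{sd}
G_\pm(\omega)^{-1}=-i\omega-\mu\mp\kappa-\Sigma_\pm(\omega),\qquad
\Sigma_\pm(\tau)=D^p(-\bar D)^{p-1}\pm B^p\bar B^{p-1}.
\end{equation}
The equilibrium state is the solution of lowest $\Omega$.

\subsection{Charge of a gapped solution}\label{sec:lutt}

One constraint on the intermediate phase holds at every coupling. It follows from the Luttinger-Ward argument \cite{lw}, which was applied to the conformal wormhole in Ref.~\cite{zhang}.

Suppose that $T=0$ and that $G_\pm(\tau)$ decay exponentially. The charge is $Q=-\sum_\pm\int\frac{d\omega}{2\pi}G_\pm(\omega)$, with a symmetric cutoff. Equation (\ref{sd}) gives
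\begin{equation}
G_\pm=i\,\partial_\omega\ln G_\pm^{-1}+iG_\pm\partial_\omega\Sigma_\pm .
\end{equation}
The last term contributes a multiple of $\int d\tau\,\tau\sum_\pm\Sigma_\pm\bar G_\pm$. This vanishes because $\sum_\pm\Sigma_\pm\bar G_\pm=-2[(-D\bar D)^p+(B\bar B)^p]$ is even in $\tau$. Therefore
\begin{equation}
Q=\frac1{2\pi}\sum_\pm\Big[\arg G_\pm(\omega)^{-1}\Big]_{\omega=-\infty}^{\omega=+\infty}.
\end{equation}
By the spectral representation, $\operatorname{Im}G_\pm^{-1}$ has the sign of $-\omega$. At $\omega=0$, $G_\pm^{-1}$ is real, finite and nonzero, since $G_\pm(\tau)$ and $\Sigma_\pm(\tau)$ are integrable. Each argument therefore changes by $\pi$ or $-\pi$, and $Q\in\{0,\pm1\}$. A phase that keeps $0<Q<1$ as $T\to0$ cannot be gapped.

\section{Thermodynamic properties at weak coupling and phase diagram}\label{sec:thermo}

\subsection{Grand potential}

At small $\mu$ and $T$, the grand potential of one isolated site is \cite{davison,gu}
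\begin{equation}\label{single}
\Omega_1=f(\mu)-S_0T-2\pi^2\alpha T^2+\dots,\qquad f(\mu)=f(0)-\tfrac12K\mu^2+\dots
\end{equation}
This defines the residual entropy $S_0$, the Schwarzian coefficient $\alpha$ and the compressibility $K$. We also define
\begin{equation}\label{scales}
b=\frac{(1-2\Delta)\tan\pi\Delta}{2\pi},\qquad A=2^{1-2\Delta}b^\Delta,\qquad
t_0=\Big(\frac{\Delta A\kappa}{\alpha}\Big)^{\frac1{2-2\Delta}} .
\end{equation}
The empty wormhole has frequency $t_0$ and gap $\Delta t_0$ \cite{mq,zhang}. We take $\kappa\to0$ with
\begin{equation}
m=\frac{\mu}{\Delta t_0},\qquad \vartheta=\frac{2S_0T}{\alpha t_0^2}
\end{equation}
fixed. Our main result, derived in section~\ref{sec:action}, is that in this limit
\begin{align}
\Omega&=2f(0)+\min\{\Omega_{\rm BH},\Omega_{\rm WH}\}+o(t_0^2),\label{main}\\
\Omega_{\rm BH}&=-K\mu^2-2S_0T,\label{bh}\\
\Omega_{\rm WH}&=\min_{t>0,\;n\ge0}\Big[\alpha t^2-A\kappa\,t^{2\Delta}+\Delta\,t\,n+\frac{n^2}{4K}-\mu n\Big].\label{wh}
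\end{align}
Here $t$ is the frequency of the throat. The density $n$ of fermions in its lowest mode equals the charge $Q$. The term $\Delta tn$ is the energy of these fermions, and $n^2/4K$ is the charging energy of two sites that carry $n/2$ each. The corrections are smaller by a positive power of $t_0$. For $q=4$ this power is $1/2$, up to logarithms.

We now set $t=t_0x$ and $n=2\alpha t_0\nu/\Delta$, and measure energies in units of $\alpha t_0^2$. Then $\Omega_{\rm BH}=-rm^2-\vartheta$, and the bracket in (\ref{wh}) becomes
\begin{equation}
x^2-qx^{2\Delta}+2(x-m)\nu+\frac{\nu^2}{r},\qquad r=\frac{K\Delta^2}{\alpha}.
\end{equation}
For given $q$, the single number $r$ controls the phase diagram.

\subsection{The charge $Q$}

The minimum over $\nu\ge0$ is at $\nu=r(m-x)_+$, where $y_+=\max(y,0)$. It remains to minimize
\begin{equation}
W(x)=x^2-qx^{2\Delta}-r(m-x)_+^2,\qquad \tfrac12W'(x)=x-x^{2\Delta-1}+r(m-x)_+ .
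\end{equation}
For $x>1$ we have $W'>0$. For $x<1$, $W'$ has the sign of $m-M(x)$, where
\begin{equation}\label{M}
M(x)=x+\frac{x^{2\Delta-1}-x}{r}.
\end{equation}
This function is strictly convex and diverges as $x\to0$. It satisfies $M(1)=1$ and $M'(1)=1-2(1-\Delta)/r$. There are therefore two kinds of local minima.

The {\it neutral wormhole} exists for $m<1$. It has $x=1$, $\nu=0$ and $W=1-q$. Its grand potential does not depend on $\mu$. Its gap is $\Delta t_0-\mu$, which is the linear law fitted in Ref.~\cite{gzz}.

The {\it charged wormhole} has $x<1$ on the decreasing branch of $M$. Its equation of state, in parametric form, is
\begin{equation}\label{eos}
m=M(x),\qquad \nu=x^{2\Delta-1}-x .
\end{equation}
As $\mu$ grows, $x$ decreases, so the throat becomes longer and the charge increases. The compressibility $\partial Q/\partial\mu=2K[1-1/M'(x)]$ is positive.

If $r\le2(1-\Delta)$, then $M$ decreases on all of $(0,1]$. The charged branch leaves the neutral one at $m_1=1$, and at this order the charge is continuous.

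If instead
\begin{equation}\label{crit}
r>2(1-\Delta),
\end{equation}
then $M$ has a minimum $m_s<1$ inside $(0,1)$, and both wormholes exist for $m_s<m<1$. Let $\delta(m)$ be the value of $W$ on the charged branch minus $1-q$. At $m=m_s$, $W$ decreases on $(0,1)$, so $\delta>0$. At $m=1$, $W$ increases between the charged minimum and $x=1$, so $\delta<0$. In between, $d\delta/dm=-2\nu<0$. Hence there is exactly one transition, at some $m_1\in(m_s,1)$, and it is of first order. Setting $\delta=0$ gives
\begin{equation}\label{first}
r=\frac{\big(x_1^{2\Delta-1}-x_1\big)^2}{x_1^2-qx_1^{2\Delta}+q-1},\qquad m_1=M(x_1).
\end{equation}
At this point the charge jumps from $0$ to $\nu_1=x_1^{2\Delta-1}-x_1$. The gap of the neutral wormhole is still open when this happens.

\subsection{Phase diagram}

The two black holes dominate for $\vartheta>\Theta(m)$, where $\Theta(m)=-rm^2-\min W$. Using (\ref{eos}) on the charged branch, we find
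\begin{equation}\label{second}
\Theta(m)=\begin{cases}q-1-rm^2,& m\le m_1,\\[2pt]
(q-2)\,x^{2\Delta}-(r-1)\,x^2\quad\text{with } m=M(x),& m\ge m_1 .\end{cases}
\end{equation}
The entropy jumps by $2S_0$ across this line, so the transition is of first order. The charge jumps up to $2K\mu$. The size of this jump is $2K\mu$ from the neutral wormhole and $2K\Delta t$ from the charged one.

The slope $d\Theta/dm=2\nu-2rm$ equals $-2rm$ on the first piece and $-2rx$ on the second. The line is thus decreasing. When (\ref{crit}) holds it has a kink at the triple point
\begin{equation}
(m_*,\vartheta_*)=\big(m_1,\;q-1-rm_1^2\big).
\end{equation}

The line never reaches zero temperature. Indeed $W(0^+)=-rm^2$ and $W'(0^+)=-\infty$, so $\Theta(m)>0$ for every $m$. The ground state is the charged wormhole for all $m>m_1$. A comparison of the neutral wormhole with the black holes alone predicts a direct transition at $m=\min\{1,\sqrt{(q-1)/r}\}$ \cite{zhang}. Under condition (\ref{crit}), the inequalities $m_1<1$ and $\Theta(m_1)>0$ show that this transition is always preempted.

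For $q=4$ the single-site constants are $K\simeq1.04$ \cite{gu}, $S_0\simeq0.465$ and $\alpha\simeq0.020$. The last two are twice the Majorana values \cite{ms,mm}. They give $r\simeq3.24$, well above the threshold $3/2$. With $y=\sqrt{x_1}$, Eq.~(\ref{first}) reduces to
\begin{equation}
r\,y^2(y^2+2y+3)=(1+y+y^2)^2 ,
\end{equation}
whose root is $y\simeq0.455$. It follows that $x_1\simeq0.21$, $\nu_1\simeq2.0$, $m_1\simeq0.82$ and $\vartheta_*\simeq0.81$. Since $t_0\simeq4.44\kappa^{2/3}$, the triple point and the charge jump at the first transition are
\begin{equation}\label{numbers}
\mu_*\simeq0.91\,\kappa^{2/3},\qquad T_*\simeq0.35\,\kappa^{4/3},\qquad Q_1\simeq1.4\,\kappa^{2/3}.
\end{equation}
For comparison, the transition at $\mu=0$ occurs at $T\simeq1.28\kappa^{4/3}$. For $m\gg1$ we have $x^{1/2}\simeq1/rm$, and (\ref{second}) becomes $T\simeq\kappa^2/(4\sqrt\pi S_0K\mu)$.

At leading order, the line $\mu_1(T)$ between the two wormholes does not depend on $T$. Its small slope is given by the Clausius-Clapeyron relation. The entropy and charge of the neutral wormhole are exponentially small, whereas the charged wormhole has an entropy $S=Q[\ln(1/Q)+O(1)]$ (section~\ref{sec:throat}). Therefore
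\begin{equation}\label{window}
\frac{d\mu_1}{dT}=-\frac SQ<0,\qquad \mu_1(0)-\mu_1(T_*)\simeq T_*\ln\frac1{Q_1}.
\end{equation}
For $\mu_1(T_*)<\mu<\mu_1(0)$, heating takes the system from the neutral wormhole to the charged wormhole and then to two black holes. Both transitions are of first order, and the charge jumps upward at both. This is the sequence observed in Ref.~\cite{gzz}. For $q=4$ the window has relative width of order $\kappa^{2/3}\ln(1/\kappa)$, which accounts for its narrowness.

\section{Low energy effective action}\label{sec:action}

We now derive (\ref{main})--(\ref{wh}). Throughout this section $\mu\sim t_0$, $T\sim t_0^2$ and $\kappa\sim t_0^{2-2\Delta}$, unless stated otherwise.

\subsection{High temperature}

In the black hole phase the tunneling can be treated perturbatively. The expansion parameter is $\kappa^2\beta^{2-4\Delta}\sim t_0^{4\Delta}$ \cite{mm}. The correction to $\Omega$ is of order $t_0^{2+4\Delta}$, with an additional logarithm for $q=4$. Twice the single-site result (\ref{single}) then gives (\ref{bh}).

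We can also tell which states are able to compete with this phase. Using the equilibrium state at coupling $\kappa$ as a trial state for the decoupled system gives
\begin{equation}
\Omega(\kappa)\ge\Omega(0)-2\kappa B(0).
\end{equation}
A state that lies below the two black holes by an amount of order $t_0^2$ must therefore have $B(0)\gtrsim t_0^{2\Delta}$. A wormhole of frequency $t$ has $B(0)\sim t^{2\Delta}$, so this requires $t\gtrsim t_0$ and hence $\beta t\gg1$. The poorly understood region $\beta t\lesssim1$ cannot affect (\ref{main}).

\subsection{Low temperature}\label{sec:low}

The part $I_0=\Tr\ln G-\Phi$ of the action (\ref{action}) is invariant under reparametrizations and local $U(1)$ transformations. At $T=0$ it has the stationary points \cite{mq,zhang}
\begin{equation}\label{vac}
D^0=b^\Delta e^{\lambda\tau}\sgn(\tau)\Big[\frac{t}{2\sinh(t|\tau|/2)}\Big]^{2\Delta},\qquad
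B^0=b^\Delta e^{\lambda\tau}\Big[\frac{t}{2\cosh(t\tau/2)}\Big]^{2\Delta},
\end{equation}
with $|\lambda|<\Delta t$. They satisfy $(G^0)^{-1}=-\Sigma^0$. The parameters $t$ and $\lambda$ are the only soft modes compatible with time translations and left-right symmetry. The second is the chemical potential inside the throat. Reference~\cite{zhang} takes $\lambda=\mu$, which is correct for an empty throat. We keep both parameters free, with $\lambda\ge0$, and evaluate the contributions of short and long times separately.

\subsubsection{Short times}

For $1\ll|\tau|\ll1/t$ the solution is
\begin{equation}
D^0=b^\Delta e^{\lambda\tau}\sgn(\tau)\,|\tau|^{-2\Delta}\Big(1-\frac{\Delta t^2\tau^2}{12}+\dots\Big).
\end{equation}
The factor $e^{\lambda\tau}$ is removed exactly from the SD equations by the shift $\mu\to\mu-\lambda$. The bracket is that of a thermal solution with $(2\pi T)^2$ replaced by $-t^2$. By the local soft mode action of a single site \cite{gu,zhang}, each site thus contributes $f(\mu-\lambda)+\alpha t^2/2$. The tunneling adds $-2\kappa B^0(0)=-A\kappa t^{2\Delta}$. The sum is
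\begin{equation}\label{short}
\Omega_{\rm short}=2f(0)-K(\mu-\lambda)^2+\alpha t^2-A\kappa t^{2\Delta}.
\end{equation}
A density $n$ in the throat changes $B(0)$ by a relative amount $O(n)$, which is negligible here.

\subsubsection{Long times}

It remains to evaluate $I_0$. In the empty throat it is independent of $t$ and $\lambda$ by symmetry, so only the contribution of the excitations matters. Expanding (\ref{vac}) in powers of $e^{-t\tau}$ gives, for $\tau>0$,
\begin{equation}
G^0_-(\tau)=Z\sum_{k\ \rm even}\frac{(2\Delta)_k}{k!}\,e^{-[(\Delta+k)t-\lambda]\tau},\qquad Z=2b^\Delta t^{2\Delta}.
\end{equation}
The function $G_+^0$ is the same sum over odd $k$. For $\tau<0$ the decay rates are $(\Delta+k)t+\lambda$, with even and odd exchanged.

Only one of these rates can become small, namely
\begin{equation}
\epsilon=\Delta t-\lambda .
\end{equation}
We call the term $Z\,\theta(\tau)e^{-\epsilon\tau}$ of $G_-^0$ slow. All other terms are fast, since they decay at a rate of at least $\Delta t$. The self-energy $\Sigma^0$ is also fast, with rate at least $(1-2\Delta)t$. Thermal occupation of the fast modes is exponentially small in $\beta t$. The same holds for the slow mode unless $\epsilon\ll t$, which is the case we now treat.

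On the interval $|\tau|<\beta/2$ we write $G=G^0+\delta G$ and expand $\Phi$. Each term of $\Phi$ contains $p\ge2$ propagators at negative time, where $G^0$ is fast. The terms of order zero and one in $\delta G$ therefore contain a fast factor, and their integrals may be extended to the whole line. The first order term is $-\Tr\Sigma^0\delta G$. Up to the vacuum contribution, we obtain
\begin{equation}\label{split}
I_0=\Big\{\Tr\ln G-\Tr\big[(G^0)^{-1}G-1\big]\Big\}-\Phi_2[\delta G],
\end{equation}
where $\Phi_2$ collects all terms that are at least quadratic in $\delta G$. The braces are the action of free fermions with propagator $G^0$, and $\Phi_2$ is their interaction.

Next we replace the slow term by $Zg(\tau)$. Here $g$ is the propagator of a canonical fermion with occupation $n=-g(0^-)\ll1$, and it varies at frequencies $\omega_s\ll t$. At such frequencies $(G_-^0)^{-1}=(-i\omega+\epsilon)/Z$, with a relative error $O(\omega_s/t)$. The braces in (\ref{split}) become $\Tr\ln g-\Tr[(\partial_\tau+\epsilon)g-1]$.

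The part of $\Phi_2$ in which all factors are slow is found by setting $D=B=Zg/2$ in (\ref{action}). It equals
\begin{equation}\label{Jt}
\frac{\beta J_t^2}{q}\int d\tau\,(-g\bar g)^p,\qquad
J_t^2=2\big[1+(-1)^p\big]\Big(\frac Z2\Big)^q=2\big[1+(-1)^p\big]\,b\,t^2 .
\end{equation}
Together with the free part, this is the action of a single complex SYK model with level energy $\epsilon$ and coupling $J_t$. For $q=4$, $J_t=t/\sqrt\pi$.

Every other term of $\Phi_2$ contains a fast factor and is confined to $|\tau|\lesssim1/t$. In that range $\delta G=O(Zn)$, because $g$ has had no time to evolve. These terms are therefore $O(n^2)$. Since $t$ is the only scale in $I_0$, they add $O(tn^2)$ to $\Omega$. The fast part of $G$ also readjusts by $O(n)$. As the action is stationary and the soft modes have been separated, this is again a second order effect, $O(tn^2)$. The one part of the readjustment that reaches $|\tau|\sim1$ without suppression is a change in the spectral asymmetry of each site. Its cost is the charging energy, which is already contained in $f(\mu-\lambda)$.

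Let $F(n,T;J_t)$ be the free energy of a single complex SYK model with filling $n$, coupling $J_t$ and zero level energy. Adding (\ref{short}), we arrive at
\begin{equation}\label{full}
\Omega-2f(0)=\alpha t^2-A\kappa t^{2\Delta}-K(\mu-\lambda)^2+(\Delta t-\lambda)\,n+F(n,T;J_t),
\end{equation}
which is to be made stationary in $t$, $\lambda$ and $n$.

\subsubsection{Saddle point}

The charge is $Q=-\partial\Omega/\partial\mu=2K(\mu-\lambda)$. Stationarity in $\lambda$ gives
\begin{equation}\label{gauss}
n=2K(\mu-\lambda)=Q .
\end{equation}
This is the Gauss law, which equates the charge in the throat to the charge on the boundaries. It implies $n\le2K\mu=O(t_0)$, so the gas is indeed dilute and $tn^2=O(t_0^3)$. Eliminating $\lambda$ turns the terms $-K(\mu-\lambda)^2-\lambda n$ into $n^2/4K-\mu n$. We recover the bracket in (\ref{wh}), plus $F$.

To see that $F$ is subleading, we need no information about its infrared behavior. Let $s(n)\le n\ln(e/n)$ be the entropy of free fermions at filling $n$. The spectral representation makes $g$ log-convex on $(0,\beta)$, so
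\begin{equation}
g(\tau)g(\beta-\tau)\le g(0^+)g(\beta^-)=n(1-n).
\end{equation}
We integrate $\partial F/\partial J_t^2=-q^{-1}\int_0^\beta d\tau\,[g(\tau)g(\beta-\tau)]^p$ from zero coupling and find
\begin{equation}
-Ts-\frac{J_t^2n^p}{qT}\le F\le-Ts .
\end{equation}
Since $F$ decreases with $T$, the lower bound may also be evaluated at any higher temperature. Choosing the larger of $T$ and $J_t(n^p/qs)^{1/2}$ gives
\begin{equation}\label{Fbound}
-Ts-2J_t\sqrt{n^ps/q}\;\le F\le\;-Ts .
\end{equation}
With $n\sim t\sim t_0$ and $T\sim t_0^2$, this is $O(t_0^{5/2})$ for $q=4$, up to logarithms, and smaller for $q>4$.

We may thus drop $F$ at leading order. Its entropy term serves only to replace the boundary value $n=0$ by an exponentially small density. The lowest stationary point of (\ref{full}) is then the minimum (\ref{wh}), which completes the derivation.

As a check, stationarity in $t$ reads
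\begin{equation}
2\alpha t+\Delta n=2\Delta A\kappa\,t^{2\Delta-1}.
\end{equation}
If $n$ is replaced by the thermal density $2e^{-\beta\Delta t}$ of particles and holes, this becomes the hot wormhole equation, Eq.~(32) of Ref.~\cite{mm} for $q=4$. That equation was tested there against the numerical solution of the SD equations. In the present case the density is fixed by (\ref{gauss}) and survives at $T=0$.

\subsection{Entropy and energy gap of the charged wormhole}\label{sec:throat}

The self-energy of the slow mode is of order $J_t^2n^{p-1}$, so interactions matter when $\beta^2J_t^2n^{p-1}\gtrsim1$. For $q=6$ the coupling $J_t$ vanishes, and for $q\ge8$ this parameter is $O(t_0^{p-3})$. Hence for $q\geq6$ and $T\sim t_0^2$ the throat contains a classical gas, with $S=n\ln(e/n)$.

For $q=4$ the parameter is of order $1/t_0$, and the gas is strongly interacting. To describe it we set $g(\tau)=u(\tau)$ and $g(-\tau)=-nv(\tau)$ for $\tau>0$, and measure time in units of $(J_t\sqrt n)^{-1}$. To leading order in $n$, the SD equations at $T=0$ are
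\begin{equation}\label{dilute}
\hat u(\xi)^{-1}=\xi+\epsilon-\widehat{u^2v}(\xi),\qquad \rho_v(\xi)=\hat u(\xi)^2\,\rho_{uv^2}(\xi).
\end{equation}
A hat denotes the Laplace transform, and $\rho$ the inverse Laplace transform. The density has dropped out, so $\omega_s\sim J_t\sqrt n$, which is indeed much smaller than $t$. At long times both equations are solved by $u=u_0\tau^{-1/2}$ and $v=v_0\tau^{-1/2}$, with $u_0^3v_0=1/2\pi$. This is the usual conformal solution at large spectral asymmetry.

An isolated SYK model does not reach such small fillings in the grand canonical ensemble, because a first order transition intervenes \cite{azeyanagi}. Here the charging energy provides the stability. Its curvature in $n$ is $1/2K$, whereas that of $F$ is only of order $J_t/\sqrt n\sim t_0^{1/2}$.

We should still check that the conformal solution has no relevant perturbation in this limit. We use the standard method \cite{gu} and multiply $u$ and $v$ by $1+c_1\tau^{1-h}$ and $1+c_2\tau^{1-h}$. The two linearized equations (\ref{dilute}) give
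\begin{equation}
c_2=-(2h+1)c_1,\qquad c_2=-\frac{2c_1}{\cos\pi h}+\frac{2c_2+c_1}{2h-1}.
\end{equation}
With $z=h-\frac12$ they combine into
\begin{equation}
\frac{2z}{\sin\pi z}=\frac32-2z^2 .
\end{equation}
The expected modes $h=1$ and $h=2$ are roots. For $|\operatorname{Re}z|<\frac12$ we have $|\sin\pi z|>2|z|$, so the left side has modulus below one, while the right side has real part above one. There is thus no root with $0<\operatorname{Re}h<1$.

In the rest of this subsection we assume, as is customary, that the solution reaches this stable fixed point at low temperature. The assumption enters the width of the window in (\ref{window}). It does not enter (\ref{main})--(\ref{numbers}).

For $q=4$, the filling, the asymmetry $\mathcal E$ and the residual entropy are related by \cite{gps,gu}
\begin{equation}
n=\frac12-\frac\theta\pi-\frac{\sin2\theta}4,\qquad e^{2\pi\mathcal E}=\tan\Big(\frac\pi4+\theta\Big),\qquad\frac{dS}{dn}=2\pi\mathcal E .
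\end{equation}
As $\theta\to\pi/4$ these give $e^{-2\pi\mathcal E}\simeq\pi n$. With $n=Q$ we obtain
\begin{equation}\label{entropy}
S\simeq Q\ln\frac{e}{\pi Q},\qquad
D(\tau)\simeq B(\tau)\propto\frac{e^{-E_{\rm app}\tau}}{\sqrt{\sin\pi T\tau}},\qquad E_{\rm app}\simeq T\ln\frac1{\pi Q}.
\end{equation}
The form of the correlators holds when $\tau$ and $\beta-\tau$ are large compared with $1/\omega_s$.

Equation (\ref{entropy}) reproduces three features reported for the intermediate phase \cite{gzz}. The entropy is nearly constant, the two correlators overlap, and their fitted decay rate increases with temperature. This rate is a thermal spectral asymmetry and not a gap. It vanishes as $T\to0$, as section~\ref{sec:lutt} requires.

The slow mode cancels in $G_+$, which remains gapped. On long time scales, one of the two fermion flavors is therefore critical and the other is gapped. This is the structure of the small black hole of Ref.~\cite{sahoo}. On time scales of order $1/t$, however, the correlators are those of (\ref{vac}) up to $O(n)$. A signal still crosses the throat, in a time $\pi/t$ that increases by the factor $1/x_1\simeq4.8$ at the first transition. The lowest mode loses coherence only after about $t/\omega_s\sim Q^{-1/2}$ crossings.

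\subsection{Beyond weak coupling}

For $q=4$ the onset of charge is discontinuous for a reason that does not depend on the value of $r$ or on the smallness of $\kappa$. Consider any $\kappa$ at which the neutral solution is a gapped, nondegenerate stationary point of (\ref{action}). Let its lowest particle pole be isolated, with energy $E_0$ at $\mu=0$ and residue $Z$.

We can repeat the step (\ref{split}) for the full action, expanding around this exact solution. There are now no soft modes to separate. Equation (\ref{Jt}) gives the slow mode a coupling $\tilde J=Z^2/2$, and the energy at small charge is
\begin{equation}
E(Q)-E(0)=E_0Q+F(Q,0;\tilde J)+o(Q^{3/2}).
\end{equation}
At high temperature, the energy of the slow model is $-(\tilde J^2Q^2/2T)\,[1+O(\tilde J^2Q/T^2)+O(Q)]$. We choose $T=C\tilde J\sqrt Q$, with $C$ a large constant. The ground state energy is lower than this thermal energy, so
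\begin{equation}
F(Q,0;\tilde J)\le-c\,\tilde J\,Q^{3/2}
\end{equation}
for some $c>0$. At fixed small $Q$, the combination $E(Q)-E(0)-\mu Q$ is then negative for $\mu$ slightly below $E_0$. The neutral solution is displaced by another one while its gap is still open. At $T=0$ the transition out of the neutral wormhole is therefore of first order.

\section{Conclusions and outlook}\label{sec:conc}

We have obtained the phase diagram of the two-site complex SYK model at weak coupling in closed form. It contains a neutral wormhole, a charged wormhole and two black holes, with boundaries given by (\ref{first}) and (\ref{second}). The charged wormhole is the ground state above $\mu_1$ throughout the scaling region. For $q=4$ the three phases meet at a triple point, next to which heating produces two first order transitions. These results support the wormhole interpretation proposed in Ref.~\cite{gzz}, with one correction: the charged phase has no gap. For $q=4$ its throat holds an SYK model with coupling $t/\sqrt\pi$.

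The expansion has limits. At the value $\kappa=0.05$ used in Ref.~\cite{gzz}, $t_0\simeq0.6$ is not small. Equation (\ref{numbers}) then gives $\mu_*\simeq0.12$, whereas the two transitions were seen near $\mu=0.07$. The leading correction, $F<0$, lowers $\mu_1$, but the comparison at this coupling is only qualitative. The critical points at which the transitions turn into crossovers lie outside the scaling region, and we have not located them.

A numerical solution of the SD equations at smaller $\kappa$ and fixed charge would test the equation of state (\ref{eos}) directly, with no adjustable parameter. Solving (\ref{dilute}) would give the coefficient of the leading correction for $q=4$. It would also be interesting to find the gravitational description of the SYK model inside the throat, which should be a second nearly AdS$_2$ region at a parametrically lower energy.

\end{document}
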